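# A (1+ε)-Approximation of the Discrete Fréchet Distance with Few Edits in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Orthogonal Vectors Hypothesis, the Fréchet distance cannot be approximated within a factor below 3 in strongly subquadratic time. The known near-linear algorithm loses a very large constant factor. We show that both limitations disappear if an ε fraction of the vertices may be edited. Let two curves in $\mathbb R^d$ have $N$ vertices in total, and let $D_k$ be the least discrete Fréchet distance attainable by $k$ vertex insertions and deletions. For fixed $d$ and $\varepsilon$ and every $k\ge0$, we compute a value between $D_{k+\varepsilon N}$ and $(1+\varepsilon)D_k$ in expected time $N^{1+o(1)}$. The edits and the matching can be reported in time $O(N^{1+\gamma})$ for every fixed $\gamma>0$.

The proof is a reduction with constant blow-up. We show that every local alignment cost can be approximated, up to additive error $\varepsilon N$, by one longest common subsequence instance. We then apply the recent approximation scheme for edit distance. The main step replaces the optimal paths of each small cell by a family of well-separated tiles, so that a common subsequence gains almost nothing by switching between paths.

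## 1 Introduction

The *Fréchet distance* compares two curves while respecting the order of their points. Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_m)$ be sequences in $\mathbb R^d$, where $d$ is fixed, and put $N=n+m$. A *coupling* is a sequence of index pairs from $(1,1)$ to $(n,m)$ in which each step increases one or both indices by one. Its cost is the largest Euclidean distance between two paired vertices. The *discrete Fréchet distance* $\tilde d_F(P,Q)$ is the least cost of a coupling.

The discrete distance and its continuous counterpart can be computed in roughly quadratic time [EM94, AG95]. Under the Orthogonal Vectors Hypothesis, a strongly subquadratic algorithm cannot achieve any factor below 3, even on the line [Bri14, BOS19]. Cheng, Huang, and Zhang [CHZ25] obtained the first constant factor in strongly subquadratic time. Liu and Wang [LW26] improved it, and van der Horst and Ophelders [HO26] reached factor $3+\varepsilon$ in $\tilde O(N^{5/3})$ time. Huang, Wang, and Zhang [HWZ26] reached time $O(N^{1+\gamma})$, with a factor that is doubly exponential in $1/\gamma$. They ask how far this factor can be reduced.

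A single vertex can determine the Fréchet distance, and this has motivated several robust variants. These include partial similarity [BBW09, DGMSS14], the $k$-outlier distance [BP22], and the Fréchet edit distance [FNPR24]. The algorithms in these papers take at least quadratic time. Afshani et al. [ABDRW25] study testers that tolerate an $\varepsilon$ fraction of errors, with query bounds that depend on a locality parameter of the curves.

An *edit* deletes a vertex of either curve or inserts an arbitrary point into either curve. Let $\mathrm{ed}_r(P,Q)$ be the least number of edits after which the distance is at most $r$, and let

$$D_k=\min\{r\ge0:\mathrm{ed}_r(P,Q)\le k\}.$$

Thus $D_0=\tilde d_F(P,Q)$. This is the Fréchet edit distance of [FNPR24], except that both curves may be edited.

| Edits in the output | Factor | Running time | Reference |
|---|---|---|---|
| none | 1 | $O(N^2)$ | [EM94] |
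| none | $3+\varepsilon$ | $\tilde O(N^{5/3})$ | [HO26] |
| none | $\exp(\exp(\tilde O(1/\gamma)))$ | $O(N^{1+\gamma})$ | [HWZ26] |
| $k$, on one curve | 1 | at least quadratic | [FNPR24] |
| $k+\varepsilon N$ | $1+\varepsilon$ | $N^{1+o(1)}$ for the value | Theorem 1.1 |

*Table 1: Results for the discrete distance.*

These results leave the following question open.

> *If a small fraction of the vertices may be edited, can the Fréchet distance be approximated arbitrarily well in almost-linear time?*

**Our results.** The answer is positive.

**Theorem 1.1 (Main result).** *Fix $d\ge1$, $0<\varepsilon\le1$ and $\gamma>0$. Given nonempty sequences $P,Q$ in $\mathbb R^d$ and an integer $k\ge0$, randomized algorithms achieve the following with high probability.*

1. *In expected time $N^{1+o(1)}$, compute $\widehat D$ with $D_{k+\varepsilon N}\le\widehat D\le(1+\varepsilon)D_k$.*
2. *In expected time $O(N^{1+\gamma})$, compute at most $k+\varepsilon N$ edits and a coupling of the edited curves of cost at most $(1+\varepsilon)D_k$.*

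For $k=0$, we obtain a coupling of cost at most $(1+\varepsilon)\tilde d_F(P,Q)$ after $\varepsilon N$ edits. Theorem 1.1 follows from a statement about all *local* alignment costs (Definition 2.1).

**Theorem 1.2 (Local costs).** *Fix a local cost $c$ and constants $\varepsilon,\gamma>0$. For strings $A,B$ of total length $N$, the value $c(A,B)$ can be estimated within $\pm\varepsilon N$ in expected time $N^{1+o(1)}$. In expected time $O(N^{1+\gamma})$, one can split the strings into consecutive pairs of substrings of constant length whose costs sum to at most $c(A,B)+\varepsilon N$. Both statements hold with high probability.*

The running times rest on the approximation scheme for edit distance of OpenAI [OAI26], which we use as a black box. Our contribution is the reduction. Some such ingredient is necessary, because our problem is itself as hard as additive approximation of the longest common subsequence (Proposition 7.4).

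We do not settle the question of [HWZ26]. For curves that may not be edited, this paper gives no better factor than theirs. Theorem 1.1 is a bicriteria result, it concerns the discrete distance, and its constants grow very quickly with $1/\varepsilon$.

Several of our tools are standard. Rounding alignments to a coarse grid is used for edit distance in [CDGKS18], and shifted grids are used for the Fréchet distance in [CR18]. Viewing common subsequences as chains of points goes back to [HS77], and simulating weights by longer strings appears in [Tis08]. Recovering an alignment from a distance estimator is studied in [CGKK18].

## 2 Preliminaries

We use a real RAM with the floor function to round coordinates, and a word RAM afterwards. "With high probability" means with probability at least $1-N^{-a}$ for any prescribed constant $a$.

**Stars.** A *star* consists of a nonempty run of consecutive vertices on each curve, where one of the two runs is a single vertex, called the *center*. The vertices of the other run are its *leaves*. Its *radius* is the largest distance from the center to a leaf.

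Two sequences have distance at most $r$ exactly when they can be partitioned, in order, into stars of radius at most $r$. Indeed, such a partition gives a coupling. Conversely, in a shortest coupling of cost at most $r$, a step on one curve alone is never followed by a step on the other curve alone. Cutting at the simultaneous steps therefore gives stars. Two empty sequences have distance zero, and an empty and a nonempty sequence have distance $\infty$.

**Boxes.** The *diagram* of strings $A,B$ is $\{0,\dots,|A|\}\times\{0,\dots,|B|\}$. We order its points coordinatewise and measure distances in it by $\|\cdot\|_1$. For $u\le v$, the *box* $R=[u,v]$ represents one substring of $A$ and one of $B$. Its *size* $|R|=\|v-u\|_1$ is its width plus its height, and its *anchor* is $u$. A function of two strings is applied to a box through these substrings.

A *chain* is a sequence of boxes $[u_i,v_i]$ with $v_i\le u_{i+1}$. It is a *partition* of $[u,v]$ if it starts at $u$, ends at $v$, and always has $v_i=u_{i+1}$. A *path* is a sequence of points with steps $(1,0)$ and $(0,1)$.

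**Local costs.** A symbol consists of a *label* from a countably infinite set $\Sigma$ and a *tag* from a fixed finite set $\Gamma$.

**Definition 2.1.** A computable function $c$ from pairs of strings to nonnegative integers, with $c(\emptyset,\emptyset)=0$, is a *local cost* if the following hold for some integer $\kappa\ge1$.

- **(C1)** Removing the first or last symbol of either string changes $c$ by at most $\kappa$.
- **(C2)** $c(AA',BB')\le c(A,B)+c(A',B')$.
- **(C3)** Every box $R=[u,v]$ has a *guide*. This is a path from $u$ to $v$ such that every partition $R_1,\dots,R_t$ of $R$ with corners on the path satisfies $\sum_i c(R_i)\le c(R)+\kappa t$.
- **(C4)** Applying one bijection of $\Sigma$ to all labels in both strings does not change $c$.

By (C4), costs and guides for strings of constant length can be found in constant time. Define the *unary cost* and the *gain* by

$$U(A,B)=c(A,\emptyset)+c(\emptyset,B),\qquad g(A,B)=U(A,B)-c(A,B).$$

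Apply (C2) and (C3) with one string empty. For every partition of $R$ into $t$ boxes, this gives

$$U(R)\le\sum_i U(R_i)\le U(R)+2\kappa t. \tag{2.1}$$

Throughout, $K=6\kappa$.

**Lemma 2.2 (Gains).**

1. *The gain of a box is nonnegative, and is at most $K$ times the smaller of its width and height. Moreover, $|g[u,v]-g[u',v']|\le K(\|u-u'\|_1+\|v-v'\|_1)$.*
2. *A chain of $t$ boxes inside $R$ has total gain at most $g(R)+Kt$.*
3. *Let $p\le q$ lie on a guide of some box. Every partition of $[p,q]$ into $t$ boxes with corners on this guide has total gain at least $g[p,q]-K(t+5)$.*

*Proof.* For (1), nonnegativity follows from (C2). By (C1), moving one endpoint of a substring by one position changes $g$ by at most $2\kappa$. Also, $g=0$ when either substring is empty. Both bounds follow.

For (2), assume $t\ge1$ and add $t+1$ boxes to complete the chain to a partition of $R$. By (C2) and (2.1), this partition has total gain at most $g(R)+2\kappa(2t+1)$. The added boxes have nonnegative gain.

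For (3), let the guide belong to $[u,v]$, and add the boxes $[u,p]$ and $[q,v]$. By (C3) and (2.1), the resulting $t+2$ boxes have total gain at least $g[u,v]-K(t+2)$. By (2),

$$g[u,v]\ge g[u,p]+g[p,q]+g[q,v]-3K.$$

Combining the two inequalities proves (3). ∎

**Cells and portals.** Given integers $T,w\ge1$, put $b=Tw$. The lines at multiples of $b$ divide the diagram into closed *cells*, truncated at the ends of the strings. A *portal* is a point each of whose coordinates is either a multiple of $w$ or the largest possible value. A *portal box* is a box whose two defining corners are portals in one cell. Each cell has at most $S=(T+1)^4$ portal boxes.

**Lemma 2.3 (Portals).** *A diagram of size $N$ has a partition into $t\le N/b+1$ portal boxes of total cost at most $c(A,B)+5\kappa wt$. Its total gain is at least $g(A,B)-5\kappa wt$.*

*Proof.* Take a guide of the diagram. Mark its endpoints and every point at which a step raises a coordinate to a multiple of $b$. This gives at most $N/b+1$ boxes, each inside a cell.

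Round both coordinates of every mark down to portal coordinates. This preserves the order of the marks and keeps each box in its cell. It changes the cost of a box by at most $4\kappa w$, so the cost bound follows from (C3). The gain bound then follows from (2.1). ∎

**Edit distance.** We write $\mathrm{ED}$ for unit-cost edit distance and $\mathrm{LCS}$ for the length of a longest common subsequence.

**Theorem 2.4 ([OAI26]).** *For every fixed rational $0<\eta<1$, there is a randomized algorithm with the following guarantee. Given strings $X,Y$ of total length $L$ over polynomially bounded integers, it runs in expected time $L^{1+o(1)}$. With probability at least $2/3$, it returns a value between $\mathrm{ED}(X,Y)$ and $(1+\eta)\mathrm{ED}(X,Y)$.*

The earlier scheme of Mao and Rubinstein [MR26] can be substituted. It gives time $N^2/2^{\log^{\Omega(1)}N}$ in part 1 of Theorem 1.1.

## 3 Algorithm overview

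The unary cost can be estimated by a linear scan, so the task is to estimate the gain. A longest common subsequence also maximizes a gain, over chains of points in the diagram. It is therefore natural to give every small box a symbol, repeated as often as its gain. The difficulty is that a matched symbol occupies only a point. A common subsequence can collect the gains of many overlapping boxes, which no alignment can do. We resolve this in three steps.

**1. Keep few paths per cell.** By Lemma 2.3, the $S$ guides of the portal boxes suffice in each cell. The number $S$ depends on the accuracy but not on the side length of the cell. We cut these guides into short *tiles*.

**2. Separate the paths.** Two guides may run side by side, and a subsequence could then alternate between them. We discard every tile that is close to an earlier guide. Two guides that are close at two moments have nearly equal gains between those moments, so one can replace the other. The resulting loss depends on $S$ and the tile size, but not on the size of the cell. A large constant cell size makes it negligible. Afterwards, every switch between guides requires a long jump, so switches are rare (Section 4).

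**3. Let each string list its possible tiles.** The tiles of a cell depend on both strings, whereas each of the two output strings is built from one input string. We hash the labels to a constant range, so that a block can enumerate all possible hashed partner blocks. The symbol of a tile also contains the true labels on which its gain depends. Hence a hash collision never creates gain (Section 5).

Section 6 recovers an alignment from the estimates. Section 7 shows that the Fréchet edit distance becomes a local cost after rounding.

## 4 Separated tiles

Fix an integer $T\ge1$, and put $W=T^2$ and $S=(T+1)^4$. Define

$$E_0=0,\qquad E_s=S(E_{s-1}+25KW),\qquad w=E_S,\qquad b=Tw.$$

In particular, $W\le b$. Consider two strings of length $b$, whose diagram is a single cell. List its portal boxes in a fixed order, and choose guides $\pi_1,\pi_2,\dots$ for them. There are at most $S$ guides.

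Cut each guide after every $T$ steps. The boxes between consecutive cut points, including the endpoints of the guide, are its *tiles*. Every tile has size $T$, except that the last tile of a guide may be smaller. A tile of $\pi_s$ is *kept* if its anchor has distance greater than $W$ from every point of $\pi_1,\dots,\pi_{s-1}$.

Anchors of kept tiles from different guides are thus more than $W$ apart. In particular, a kept tile is determined by its anchor. For a box $R$ in the cell, let $h(R)$ be the largest total gain of a chain of kept tiles inside $R$.

**Lemma 4.1 (Clipping).** *If the two defining corners of $R$ are within distance $W$ of the corresponding corners of $R'$, then $h(R)\ge h(R')-8KW$.*

*Proof.* Take an optimal chain in $R'$ and remove the tiles not contained in $R$. The tiles that protrude beyond the left side of $R$ have horizontal projections with disjoint interiors, all inside an interval of length at most $W+T$. By Lemma 2.2(1), their total gain is at most $K(W+T)\le2KW$. The other three sides are treated in the same way. ∎

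**Lemma 4.2 (The kept tiles suffice).** *For all points $p\le q$ on $\pi_s$,*

$$h[p,q]\ \ge\ g[p,q]-K\|q-p\|_1/T-E_s .$$

*In particular, every portal box $R$ satisfies $h(R)\ge g(R)-K|R|/T-w$.*

*Proof.* We use induction on $s$. If no whole tile of $\pi_s$ lies between $p$ and $q$, then $g[p,q]\le2KT\le E_s$, and the claim holds. Otherwise, scan the whole tiles between $p$ and $q$ in order. They leave two end pieces, each of size at most $T$.

If the current tile is kept, *take* it and move to the next one. Otherwise its anchor $z$ is within distance $W$ of some guide $\pi_{s'}$ with $s'<s$. Among the tiles between $p$ and $q$, find the last one whose anchor $z'$ is within distance $W$ of $\pi_{s'}$. Call $\Delta=[z,z']$ a *detour*, *skip* the tile anchored at $z'$, and continue after it. Each earlier guide causes at most one detour. Hence there are fewer than $S$ detours and fewer than $S$ skipped tiles, and for $s=1$ there are none.

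We claim that every detour satisfies

$$h(\Delta)\ge g(\Delta)-K|\Delta|/T-E_{s-1}-12KW. \tag{4.1}$$

Choose $p',q'\in\pi_{s'}$ within distance $W$ of $z$ and $z'$, respectively. Points on one path are comparable. If $q'\le p'$, then $|\Delta|\le2W$. In this case $g(\Delta)\le2KW$, and (4.1) holds trivially.

If $p'\le q'$, then Lemma 4.1 and the induction hypothesis give

$$h(\Delta)\ge g[p',q']-K\|q'-p'\|_1/T-E_{s-1}-8KW.$$

Now use $g[p',q']\ge g(\Delta)-2KW$ and $\|q'-p'\|_1\le|\Delta|+2W$ to obtain (4.1).

Let $L_0$ and $L_1$ be the total sizes of the taken tiles and of the detours. The taken tiles, detours, skipped tiles and end pieces partition $[p,q]$ into at most $L_0/T+2S+3$ boxes with corners on $\pi_s$. By Lemma 2.2(3), their total gain is at least

$$g[p,q]-K(L_0/T+2S+8).$$

The skipped tiles and end pieces contribute at most $(S+2)KT$ to this total. Form a chain from the taken tiles and an optimal chain inside each detour. By (4.1),

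$$h[p,q]\ge g[p,q]-K\frac{L_0+L_1}{T}-K(2S+8)-(S+2)KT-S(E_{s-1}+12KW).$$

We have $L_0+L_1\le\|q-p\|_1$ and $2S+8+(S+2)T\le13SW$. The claimed bound follows. ∎

## 5 Reduction to common subsequences

We keep the parameters of Section 4. In this section, $|A|$ and $|B|$ are multiples of $b$, and $N=|A|+|B|\ge b$. Split both strings into blocks $A_i$ and $B_j$ of length $b$, indexed from zero.

### 5.1 The two strings

Let $H=Tb^2$, and identify $[H]$ with a subset of $\Sigma$. Map each label in the input independently and uniformly to $[H]$. A bar denotes a string whose labels have been replaced by their hash values. A block is *proper* if the hash function is injective on its labels.

For every pair $(\alpha,\beta)$ of strings of length $b$ over $[H]\times\Gamma$, fix the guides and kept tiles of Section 4. Retain only the kept tiles of positive gain. These have positive width and height, so their anchors lie in $\{0,\dots,b-1\}^2$. The whole table has constant size.

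Let $R$ be a retained tile of $(\alpha,\beta)$, with gain $g_{\alpha,\beta}(R)$. A hash value is *shared* by $R$ if it occurs in both substrings represented by $R$. Suppose that a proper block hashes to $\alpha$ or to $\beta$. Its *signature* for $R$ is the list of its true labels with shared hash values, ordered by hash value.

We build $X=X_0X_1\cdots X_{|A|-1}$ as follows. Write $x=ib+x'$ with $0\le x'<b$. If $A_i$ is not proper, then $X_x$ is empty. Otherwise, consider every $\beta$ and every retained tile $R$ of $(\bar A_i,\beta)$ whose anchor has first coordinate $x'$. For each of these, in any order, append to $X_x$ exactly $g_{\bar A_i,\beta}(R)$ copies of the symbol

$$(\bar A_i,\ \beta,\ R,\ \text{signature of }A_i\text{ for }R).$$

The string $Y=Y_0Y_1\cdots Y_{|B|-1}$ is built symmetrically. It uses the second coordinates of anchors and the symbols

$$(\alpha,\ \bar B_j,\ R,\ \text{signature of }B_j\text{ for }R).$$

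Both strings have length $O(N)$ for fixed $T$. Sorting renames their symbols by small integers in $O(N\log N)$ time.

### 5.2 Soundness and completeness

**Lemma 5.1 (Soundness).** *For every hash function, $\mathrm{LCS}(X,Y)\le g(A,B)+4KN/T$.*

*Proof.* Fix a common subsequence, and suppose that it matches an occurrence in $X_x$ with one in $Y_y$. Let $A_i$ and $B_j$ be the corresponding blocks. The common symbol names a retained tile of $(\bar A_i,\bar B_j)$. Place this tile in cell $(i,j)$, where its anchor is $(x,y)$.

Both blocks are proper and their signatures agree. Hence the hash function is injective on all labels in the two substrings of the tile. By (C4), the true gain of the placed tile equals its gain in the table. It is therefore matched at most as often as its true gain.

List the distinct placed tiles in order of appearance. Their anchors are nondecreasing, and their total gain is at least the length of the subsequence.

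Drop every tile whose successor in the list does not belong to the same guide in the same cell, and also drop the last tile. The cell changes at most $N/b$ times. A change of guide within a cell advances the anchor by more than $W$, so it occurs at most $N/W$ times. We thus drop at most $N/b+N/W+1\le3N/W$ tiles. Their total gain is at most $(3N/W)\cdot KT=3KN/T$.

Each remaining tile was followed by a later tile of its own guide. It therefore has size exactly $T$, and its upper corner is coordinatewise at most every later anchor. The remaining tiles consequently form a chain of at most $N/T$ boxes. By Lemma 2.2(2), their total gain is at most $g(A,B)+KN/T$. ∎

**Lemma 5.2 (Completeness).** *With probability at least $9/10$, $\mathrm{LCS}(X,Y)\ge g(A,B)-23KN/T$.*

*Proof.* Fix the partition $R_1,\dots,R_t$ of Lemma 2.3, and a cell containing each of its boxes. This choice does not depend on the hash function. Since $t\le2N/b$, we have $wt\le2N/T$.

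Call a cell *clean* if the hash function is injective on the at most $2b$ labels of its two blocks. A given cell fails to be clean with probability at most $2b^2/H=2/T$. The expected total gain of the boxes $R_i$ whose cells are not clean is therefore at most $2KN/T$. By Markov's inequality, this total is at most $20KN/T$ with probability at least $9/10$.

In a clean cell, hashing preserves all gains, both blocks are proper, and all signatures agree. Apply Lemma 4.2 to each $R_i$ in a clean cell. Concatenate the resulting chains and omit tiles of zero gain. The total gain is at least

$$g(A,B)-5\kappa wt-20KN/T-KN/T-wt\ \ge\ g(A,B)-23KN/T.$$

All tiles in this chain have positive width and height, so their anchors increase strictly in both coordinates. For a tile anchored at $(x,y)$, match all copies of its symbol in $X_x$ with those in $Y_y$. This gives a common subsequence whose length is the total gain. ∎

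### 5.3 Estimating the cost

**Lemma 5.3.** *For every fixed integer $t\ge1$ and strings $X,Y$ of total length $L$, the value $\mathrm{LCS}(X,Y)$ can be estimated within $2L/t$, with probability at least $2/3$, in expected time $L^{1+o(1)}$.*

*Proof.* Write $Y=y_1\cdots y_\ell$. With a new symbol $\#$, put

$$Y^+=\#^ty_1\#^ty_2\cdots\#^ty_\ell\#^{|X|}.$$

We claim that

$$|Y^+|-\mathrm{LCS}(X,Y)\ \le\ \mathrm{ED}(X,Y^+)\ \le\ |Y^+|-\mathrm{LCS}(X,Y)+|X|/t.$$

The lower bound holds because every position of $Y^+$ that is not aligned with an equal symbol costs one.

For the upper bound, fix a longest common subsequence and scan $X$. If the current symbol has a partner in $Y$ that has not yet been passed, jump to that partner and align the two symbols. Otherwise make a *default step*, which aligns the symbol with the next position of $Y^+$. The final padding guarantees that this position exists.

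A pair of the subsequence is missed only if default steps consumed its position in $Y^+$ and also the $t$ padding symbols before it. Hence at most $|X|/t$ pairs are missed. Every symbol of $X$ is aligned, so the cost is at most $|Y^+|$ minus the number of pairs that are not missed. This proves the claim.

Finally, $\mathrm{ED}(X,Y^+)\le|Y^+|\le(t+1)L$. Apply Theorem 2.4 with $\eta=1/(t(t+1))$, and subtract the result from $|Y^+|$. ∎

*Proof of the first part of Theorem 1.2.* Choose $T$ to be a sufficiently large multiple of $K/\varepsilon$. Inputs with $N<3bT$ have constant size and are solved exactly. Otherwise, trim both strings to lengths divisible by $b$. By (C1), this changes the cost by at most $2\kappa b\le\kappa N/T$.

Estimate the unary cost by summing over pieces of length $T$. By (2.1), the error is $O(KN/T)$. Estimate the gain by Lemmas 5.1–5.3, choosing $t$ so that $2(|X|+|Y|)/t\le N/T$. The difference of the two estimates is within $O(KN/T)\le\varepsilon N$ of $c(A,B)$, with probability at least $\frac9{10}\cdot\frac23>\frac12$. The median of $O(\log N)$ independent runs is correct with high probability. ∎

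## 6 Recovering an alignment

*Proof of the second part of Theorem 1.2.* Let $M=\lceil N^{\gamma/2}\rceil$. We may assume that $N$ is large and that $\gamma\le1$. Let $T$ be a sufficiently large multiple of $\kappa/(\varepsilon\gamma)$. We maintain a partition of the diagram, initially consisting of one box.

In one round, we refine every box of size $s>MT$. Give it cells and portals with $w=\lceil s/(MT)\rceil$ and $b=Tw$, so that $s/M\le b\le2s/M$. It has $O(M^2)$ portal boxes, each of size at most $4s/M$. Estimate the cost of each portal box $R$ within $|R|/T$, using $O(\log N)$ repetitions. A shortest-path computation then finds a partition into portal boxes of least estimated cost.

The estimation error of any partition is at most $s/T$. By Lemma 2.3, the refinement increases the true total cost by at most

$$5\kappa w(M+1)+2s/T=O(\kappa s/T).$$

The sizes in a partition sum to $N$. Thus a round adds $O(\kappa N/T)$ to the cost and takes expected time $O(MN^{1+\gamma/4}\log N)$. After $O(1/\gamma)$ rounds, every box has size at most $MT$.

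Finally, refine every box of size $s>T^2$ once more, with $w=1$ and $b=T$. Its $O(s^2)$ portal boxes have constant size and are evaluated exactly. By Lemma 2.3, this adds $O(\kappa N/T)$ to the total cost. It takes $O(NM)$ time in total.

All boxes now have constant size, and the accumulated error is $O(\kappa N/(\gamma T))\le\varepsilon N$. ∎

## 7 Proof of the main theorem

### 7.1 The Fréchet edit distance is local

Fix positive integers $G$ and $\rho'$. Let $\mathcal M=\Sigma\times\mathbb Z^d$ be a disjoint union of Euclidean lattices, with infinite distance between different copies. Take $\Gamma=\{0,\dots,G-1\}^d$, so that symbols are points of $\mathcal M$. Let $c(A,B)$ be the least number of edits, with inserted points in $\mathcal M$, that brings the distance down to at most $\rho'$.

**Lemma 7.1.** *The function $c$ is a local cost with $\kappa=2$.*

*Proof.* At most $|A|+|B|$ edits are needed, and inserted points may be assumed to lie within $\rho'$ of an original vertex. Hence $c$ is computable. Property (C1) holds because removing or restoring a vertex is an edit. Property (C2) follows by concatenating solutions, and (C4) follows from the symmetry of $\mathcal M$.

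For (C3), fix an optimal solution and its partition into stars. Merge all original and inserted vertices into one list that respects the order of each curve, with the undeleted vertices appearing star by star. Each original vertex corresponds to one unit step in the diagram. These steps form our guide.

Cutting the guide into $t$ parts cuts the list into $t$ segments. A segment consists of deleted vertices, whole stars, and parts of at most two further stars. A part with vertices on both curves contains the center and is itself a star. A part with vertices on only one curve becomes a star after a copy of the center is inserted into the other curve. Each segment therefore needs at most two edits beyond those it already contains. ∎

### 7.2 A fixed radius

**Lemma 7.2.** *Fix $d$, $0<\varepsilon\le1$ and $\gamma>0$. Given $r>0$, one can compute in expected time $N^{1+o(1)}$ a number $\widehat k$ that satisfies, with high probability,*

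$$\mathrm{ed}_{(1+\varepsilon)r}(P,Q)\le\widehat k\le\mathrm{ed}_r(P,Q)+\varepsilon N.$$

*In expected time $O(N^{1+\gamma})$, one can compute edits and a coupling of cost at most $(1+\varepsilon)r$. With high probability, at most $\mathrm{ed}_r(P,Q)+\varepsilon N$ edits are used.*

*Proof.* Set

$$a=\lceil\sqrt d\,\rceil,\qquad \rho=\lceil2a/\varepsilon\rceil,\qquad \rho'=\rho+a,\qquad G=\lceil12d\rho'/\varepsilon\rceil .$$

For $p\in\mathbb R^d$, let $z(p)=\lfloor\rho p/r\rfloor$, with the floor taken coordinatewise. Compared with scaling by $\rho/r$, this changes every distance by at most $a$.

Take $\Sigma=\mathbb Z^d$ and choose a shift $\xi\in\Gamma$ uniformly. Write $z(p)+\xi=G\sigma+\tau$ with $\tau\in\Gamma$, and replace each vertex $p$ by the symbol $(\sigma,\tau)$. This gives strings $A,B$. Let $c$ be the cost of Lemma 7.1.

*Soundness.* Take any solution for $A,B$. Restore the original vertices, and map each inserted point $(\sigma,y)$ to $(r/\rho)(G\sigma+y-\xi)$. Paired points lie in the same copy of the lattice. Their restored distance is therefore at most $(\rho'+a)r/\rho\le(1+\varepsilon)r$. Hence $\mathrm{ed}_{(1+\varepsilon)r}(P,Q)\le c(A,B)$ for every shift.

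*Completeness.* Fix an optimal solution at radius $r$ and its stars. Consider a star whose center $o$ receives the label $\sigma_o$. Place each vertex $p$ of this star at

$$(\sigma_o,\ z(p)+\xi-G\sigma_o)\in\mathcal M.$$

The resulting star has radius at most $\rho'$. An original vertex is placed at its own symbol unless its label differs from $\sigma_o$. This happens with probability at most $\|z(p)-z(o)\|_1/G\le d\rho'/G$, and then two extra edits move it. The expected number of extra edits is at most $\varepsilon N/6$. So with probability at least $1/2$,

$$c(A,B)\le\mathrm{ed}_r(P,Q)+\varepsilon N/3.$$

Estimate $c(A,B)$ within $\varepsilon N/3$ by Theorem 1.2, and add $\varepsilon N/3$. Let $\widehat k$ be the minimum over $O(\log N)$ independent shifts.

For the second claim, use the partition from Theorem 1.2 with error $\varepsilon N/3$. Solve its boxes exactly, concatenate the solutions, and map the result back to $\mathbb R^d$. Keep the best solution over all shifts. ∎

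*Proof of Theorem 1.1.* By Lemma A.1, it suffices to call Lemma 7.2 at $O(\log N)$ radii, with accuracy $\varepsilon/3$. The logarithmic overhead is absorbed by $N^{o(1)}$ in part 1. In part 2, it is absorbed by running Lemma 7.2 with $\gamma/2$. ∎

### 7.3 Deletions only, and a converse

Insertions are needed only because a star can have arbitrarily many leaves. For a fixed $L$, let $\mathrm{del}_{r,L}(P,Q)$ be the least number of deletions after which the curves can be partitioned into stars of radius at most $r$ with at most $L$ leaves each. For $L=1$, this counts the vertices left unmatched by an optimal order-preserving one-to-one matching.

**Corollary 7.3.** *For fixed $L$, Lemma 7.2 also holds with $\mathrm{del}_{r,L}$ in place of $\mathrm{ed}_r$.*

*Proof.* Define the corresponding cost in $\mathcal M$. Properties (C2) and (C4) hold as before. When an end vertex is removed, or the guide is cut inside a star, delete the whole affected star. This proves (C1) and (C3) with $\kappa=L+1$. In Lemma 7.2, delete every star whose vertices receive different labels, and multiply $G$ by $L+1$. ∎

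In particular, suppose that $\tilde d_F(P,Q)\le r$ and that no ball of radius $r$ contains more than $L$ consecutive vertices of either curve. Then we can reach distance $(1+\varepsilon)r$ with $\varepsilon N$ deletions alone.

Our reduction is to additive approximation of LCS. The two problems are in fact equivalent.

**Proposition 7.4.** *Let $X,Y$ be strings of total length $N$, and let $t\ge1$ be an integer. One can construct curves $P,Q$ on the line, with $tN$ vertices in total, such that for all $1\le r\le2$,*

$$t\bigl(N-2\,\mathrm{LCS}(X,Y)\bigr)-N\ \le\ \mathrm{ed}_r(P,Q)\ \le\ t\bigl(N-2\,\mathrm{LCS}(X,Y)\bigr).$$

*Proof.* Replace each integer letter $x$ by the points $10(tx+j)$ for $j=0,\dots,t-1$. The upper bound follows by deleting the points of all letters outside a longest common subsequence.

For the lower bound, fix a solution. All original vertices in one star coincide. Call an undeleted original vertex *primary* if it is the first original vertex of its curve in its star. Every other undeleted original vertex is immediately preceded by $t-1$ deleted vertices, so there are at most $N$ such vertices.

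The stars with two primary vertices form a common subsequence of $P$ and $Q$. There are at most $t\cdot\mathrm{LCS}(X,Y)$ of them, because each value of $j$ yields a common subsequence of $X$ and $Y$. Every star with exactly one primary vertex contains an insertion. The number of edits is therefore at least $tN-N-2t\cdot\mathrm{LCS}(X,Y)$. ∎

## 8 Conclusion

Once an $\varepsilon$ fraction of the vertices may be edited, the discrete Fréchet distance has a $(1+\varepsilon)$-approximation in almost-linear time. More generally, additive approximation of any local alignment cost is no harder than additive approximation of LCS.

The question of [HWZ26] remains open: without edits, is a factor polynomial in $1/\gamma$ possible in time $O(N^{1+\gamma})$? An intermediate goal is an absolute constant factor with $N^{1-\delta}$ edits. It is also open whether Theorem 1.1 holds for the continuous distance with arbitrarily long edges, or with deletions only and stars of unbounded size.

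## A From a fixed radius to approximation

**Lemma A.1.** *Each part of Theorem 1.1 reduces, in $O(N\log N)$ time, to $O(\log N)$ calls of the corresponding part of Lemma 7.2 with accuracy $\varepsilon/3$.*

*Proof.* If all vertices coincide, the answer is zero. Otherwise, let $\delta_{\min}$ be the least positive distance between input vertices.

In any solution, an inserted center can be moved to the center of the smallest ball containing the original leaves of its star. Inserted leaves can be moved onto their center. Neither change increases a radius. Hence the minimum defining $D_k$ is attained. Moreover, either $D_k=0$, or $D_k\in[\delta/2,\delta]$ for some distance $\delta>0$ between input vertices.

A well-separated pair decomposition [CK95] gives, in $O(N\log N)$ time, a set of $O(N)$ positive numbers that approximates every such $\delta$ within a factor of two. For each number $x$ in the set, include the candidates $(x/16)(1+\varepsilon/3)^j$ for $j=0,1,\dots$, up to the first one exceeding $2x$. The smallest candidate is at most $\delta_{\min}/8$, and the largest is at least $D_k$. If $D_k>0$, some candidate lies in $[D_k,(1+\varepsilon/3)D_k]$.

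*Accept* a candidate $r$ if Lemma 7.2 reports at most $k+\varepsilon N$ edits. With high probability, every tested $r\ge D_k$ is accepted, and every accepted $r$ satisfies $D_{k+\varepsilon N}\le(1+\varepsilon/3)r$. Binary search finds an accepted candidate $r$ that either is the smallest candidate or has a rejected predecessor.

In the first case, $(1+\varepsilon/3)r<\delta_{\min}/2$, so the original vertices of each star coincide. Moving the inserted points onto them gives cost zero, and we return zero.

In the second case, the predecessor is smaller than $D_k$, so $r\le(1+\varepsilon/3)D_k$. We return $\widehat D=(1+\varepsilon/3)r\le(1+\varepsilon)D_k$, together with the computed solution in part 2. ∎
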